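\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{{\rm i}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Diophantine elliptic tori that disappear for every small value of the perturbation parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} An elliptic lower dimensional torus with non-degenerate twist and Diophantine frequencies survives a perturbation $\varepsilon P$ with unchanged frequency for most small $\varepsilon$, provided that $P$ moves the normal frequencies in a non-degenerate way. We show that the last assumption cannot be removed. In sufficiently high dimension, for almost every tangential frequency and all normal frequencies, we construct a real analytic $P$ for which the torus exists for no small $\varepsilon\neq0$. The result is proved for Hamiltonian systems with an indefinite twist, and for reversible volume preserving systems with the identity as twist.

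\section{Introduction}

The persistence of elliptic lower dimensional tori is one of the classical problems of KAM theory. It goes back to Melnikov \cite{Mel}, and the basic theorems are due to Eliasson \cite{El}, P\"oschel \cite{Po} and Bourgain \cite{Bo}; see \cite{BHS} for reversible and volume preserving systems. The standard model is the real analytic Hamiltonian
\begin{equation}\label{ham}
H=\langle\omega,y\rangle+\frac12\langle By,y\rangle+\sum_{j=0}^{p-1}\Omega_j|z_j|^2+\varepsilon P(\varphi,y,z,\bar z),\qquad \det B\neq0,
\end{equation}
with $(\varphi,y,z)\in\T^n\times\R^n\times\mathbb C^p$, under the Melnikov conditions
\begin{equation}\label{mel}
|\langle k,\omega\rangle+\langle l,\Omega\rangle|\geq\gamma(1+|k|)^{-\tau},\qquad (k,l)\in\Z^{n+p}\setminus\{0\},\quad |l|\leq2 .
\end{equation}
For $p=0$, Kolmogorov's theorem gives a torus with frequency $\omega$ for every $P$ and every small $\varepsilon$. For $p\geq1$ the perturbation can push a normal frequency into resonance with $\omega$, so some parameter values have to be excluded.

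One way to do this is to let the tangential frequency vary, for instance by a small dilation \cite{Bo,El,LXK}. If $\omega$ is to be kept, the only parameter is $\varepsilon$. Jorba and Villanueva \cite{JV} proved that the torus then persists for all $\varepsilon$ in a Cantor set of density one at $0$, assuming that the normal frequencies and their differences move with $\varepsilon$ at non-zero speed. Non-degeneracy assumptions on the perturbation also appear in the work of Jorba and Sim\'o \cite{JS} on elliptic equilibria and of Gentile and Gallavotti \cite{GG} on resonant tori.

In several related problems such assumptions have turned out to be superfluous. This was shown by Gentile, Cortez and Barata \cite{GCB} for Hill's equation, by Xu and Lu \cite{XL15} for two dimensional linear systems, and by Cheng \cite{Ch} and Corsi and Gentile \cite{CG} for resonances of multiplicity one. See also \cite{XL16} for KAM theorems stated without non-degeneracy conditions. There is a simple reason to expect the same for \eqref{ham}: a normal frequency that moves at some finite order crosses the resonances, and one that moves at no order stays extremely close to a Diophantine value. To our knowledge the following question has remained open.

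\medskip
{\it Assume \eqref{mel}. Does the torus $y=z=0$ survive an arbitrary analytic perturbation, with frequency $\omega$, for most small $\varepsilon$, or at least for a sequence $\varepsilon\to0$?}
\medskip

The aim of this paper is to answer both parts negatively. In our example six normal frequencies are shifted by amounts that vanish to all orders in $\varepsilon$. Two of them take turns: for $\varepsilon^2$ in each dyadic interval, one of the two stays so close to a single resonance that its oscillator leaves the domain. The shifts are compositions of small divisor series. The inner series are chosen so that the resonant complex values of $\varepsilon^2$ fill a fine grid of curves around each interval. The outer series comes from a quadratically convergent iteration, which uses one closed curve of the grid at each step.

Some ingredients are borrowed. Conserved actions that drive frequencies through resonances are used in the instability examples of Fayad \cite{Fa}. Our series are of Borel--Wolff--Denjoy type, whose role in small divisor problems is studied by Marmi and Sauzin \cite{MS}. Garay and van Straten \cite{GS} show that such series can be flat at a Diophantine point although their residues decay exponentially, and Lemma \ref{flat} is a variant of that construction. Flatness alone does not destroy the torus; the new point is the locking on whole intervals in Section 4.

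\section{Statement of Results}

{\bf 2.1 Non-persistence: the Hamiltonian case}\quad The equations of motion of \eqref{ham} are $\dot\varphi=\partial_yH$, $\dot y=-\partial_\varphi H$, $\dot z=\ii\,\partial_{\bar z}H$. Put
$$\mathcal D=\{(\varphi,y,z):\ |y_i|\leq1,\ |z_j|\leq1\ \hbox{for all }i,j\}.$$
An {\it $\omega$-orbit} is a solution that stays in $\mathcal D$ for all $t\geq0$ and whose lifted angles satisfy $\varphi(t)/t\to\omega$ as $t\to+\infty$. If a continuously embedded invariant torus in $\mathcal D$ is homotopic to the unperturbed one and carries the linear flow with frequency $\omega$, then all its orbits are $\omega$-orbits.

We use an arithmetic assumption on the first $d$ frequencies $\alpha=(\omega_1,\dots,\omega_d)$. In it, $\nu>0$ is an absolute constant, fixed in \eqref{constants}, and $|k|=|k_1|+\dots+|k_d|$.

\medskip
{\bf (H)} The components of $\alpha$ are rationally independent. For every $R>0$ and all sufficiently small $h>0$, each interval of length $h$ in $[-R,R]$ contains a number $\langle k,\alpha\rangle$ with $k\in\Z^d$, $|k|\leq h^{-\nu}$.
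\medskip

We fix an integer $d>1+1/\nu$. By Lemma \ref{arith} in the Appendix, (H) holds for almost every $\omega$.

\begin{theorem}\label{th1}
Let $n\geq2d+14$ and $p\geq7$. There is a symmetric matrix $B$ with $|\det B|=1$ and the following property. For every $\omega\in\R^n$ satisfying (H) and every $\Omega\in\R^p$ there are $\varepsilon_0>0$ and a function $P$, real analytic near $\mathcal D$ and independent of $\varepsilon$, such that \eqref{ham} has no $\omega$-orbit for any $0<|\varepsilon|\leq\varepsilon_0$.
\end{theorem}

{\bf Remark 2.1} Almost every $(\omega,\Omega)$ satisfies both (H) and \eqref{mel}, and is even Diophantine as a vector of $\R^{n+p}$. The torus then exists as a formal power series in $\varepsilon$, but for no small $\varepsilon\neq0$. The theorem says nothing against tori with nearby frequencies.

\medskip
{\bf Remark 2.2} We have not computed $d$, and the value given by the proof is very large. Our matrix $B$ is indefinite. The case of definite $B$ and the least possible $n$ and $p$ are not decided here.

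\bigskip
{\bf 2.2 Non-persistence: the reversible case}\quad Consider the system
\begin{equation}\label{rev}
\dot\varphi=\omega+y+\varepsilon f(\varphi,y,z,\bar z),\qquad \dot y=0,\qquad \dot z_j=\ii\Omega_jz_j+\varepsilon Z_j(\varphi,y,z,\bar z).
\end{equation}

\begin{theorem}\label{th2}
Let $n\geq d+7$, $p\geq7$, $\Omega\in\R^p$, and let $\omega\in\R^n$ satisfy (H). There are $\varepsilon_0>0$ and functions $f,Z$, real analytic near $\mathcal D$ and independent of $\varepsilon$, such that \eqref{rev} preserves volume, is reversible under $(\varphi,y,z)\mapsto(-\varphi,y,\bar z)$, and has no $\omega$-orbit for any $0<|\varepsilon|\leq\varepsilon_0$.
\end{theorem}

Section 3 introduces the small divisor series and constructs the inner ones. Section 4 contains the iteration lemma and the construction of a locked frequency. Theorems \ref{th1} and \ref{th2} are proved in Sections 5 and 6. Three auxiliary lemmas are collected in the Appendix.

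\section{Small divisor series}

Let $\Omega$ be one of the normal frequencies. The numbers $\lambda_k=\langle k,\alpha\rangle-\Omega$, $k\in\Z^d$, are the {\it nodes} of $\Omega$, and $|k|$ is the {\it height} of $\lambda_k$. By (H), for small $h$,
\begin{equation}\label{dense}
\hbox{every interval of length $h$ in $[-1,1]$ contains a node of height}\leq h^{-\nu}.
\end{equation}
Let $\W(\Omega)$ be the Banach space of series
$$F(s,w)=\sum_{k\in\Z^d}\frac{c_k(s)}{w-\lambda_k},\qquad \|F\|=\sum_ke^{|k|}\sup_{|s|<4}|c_k(s)|<\infty,$$
with $c_k$ holomorphic in $|s|<4$. The {\it poles} of $F$ are the nodes with $c_k\not\equiv0$. At distance $\rho>0$ from the poles the series converges and $|F|\leq\|F\|/\rho$. We call $F$ {\it real} if all $c_k$ are real for real $s$. Replacing $c_k(s)$ by $(c_k(s)+\overline{c_k(\bar s)})/2$ makes $F$ real, does not increase its norm, and replaces its values at real $(s,w)$ by their real parts.

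Two more small constants $\beta,\mu$ will be fixed together with $\nu$. Until then we only assume
$$0<\beta\leq1/24,\qquad 0<\nu\leq\beta/4 .$$
The letter $C$ denotes absolute constants, independent in particular of $\beta$ and $\nu$. The thresholds implicit in ``$b$ small'' and ``$m$ large'' may depend on all the data.

\begin{lemma}\label{flat}
For small $b>0$ there is a function $E_b$, holomorphic in ${\rm Re}\,w>0$ and real for $w>0$, such that, with $t=b/|w|$,
\begin{equation}\label{Ebound}
\exp\big(-C(1+t^{1/12})\big)\leq|E_b(w)|\leq\min\big\{1,\exp(1-t^{1/12}/3)\big\}.
\end{equation}
If $F\in\W(\Omega)$ has finitely many poles, all in $[\rho,\infty)$ with $0<\rho\leq1$, then $E_b(w)F(s,w)$ belongs to $\W(\Omega)$, its additional poles are negative, and
\begin{equation}\label{Emult}
\|E_bF\|\leq2\rho^{-1}\exp(b^{-2\nu})\|F\| .
\end{equation}
\end{lemma}

{\bf Proof} For $M=1,2,4,8,\dots$ choose a block of $M$ numbers $a$, one in each of the intervals
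$$bM^{-12}\Big[1+\frac{i-1}M,\ 1+\frac{i-1/2}M\Big],\qquad 1\leq i\leq M,$$
such that $-a$ is a node. By \eqref{dense} its height $h(a)$ can be taken to satisfy
$$h(a)\leq(2M^{13}/b)^\nu\leq M^{1/2}(2/b)^\nu\leq M+b^{-2\nu}.$$
Define $E_b(w)=\prod_a w/(w+a)$, the product being over all blocks.

For ${\rm Re}\,w>0$ each factor has modulus at most $\min(1,|w|/a)$. If $t\geq e$, take the largest $M$ with $M^{12}\leq t/e$. Its block contributes at most $e^{-M}$, and $M\geq t^{1/12}/3$. This gives the upper bound, which is trivial for $t<e$. The lower bound follows from
$$-\log|E_b|\leq\sum_MM\log(1+2tM^{-12})$$
and $\log(1+u)\leq C\min(u^{1/24},u)$, on splitting the sum at $M=t^{1/12}$.

The residue $e_a$ at $-a$ has modulus $a\prod_{a'\neq a}a/|a-a'|$. Let $a$ be the $i$-th point of block $M$. Each of the $M-1$ points of the earlier blocks gives a factor at most $2^{-10}$. The other points of the same block give together at most
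$$\frac{(4M)^{M-1}}{(i-1)!\,(M-i)!}\leq\frac{(8M)^{M-1}}{(M-1)!}\leq(8e)^M .$$
The later blocks give at most $\prod_{l\geq1}(1-2^{1-12l})^{-2^lM}\leq e^M$. Hence $|e_a|\leq2^{11}b\,(8e^2/2^{10})^M\leq e^{-2M}$, and
$$\sum_a|e_a|e^{h(a)}\leq\exp(b^{-2\nu})\sum_MMe^{-M}\leq\exp(b^{-2\nu}).$$
The same bounds hold for the products over the first few blocks. Passing to the limit in their partial fraction expansions gives $E_b=1+\sum_ae_a/(w+a)$. So for a node $\lambda\geq\rho$,
$$\frac{E_b(w)}{w-\lambda}=\frac{E_b(\lambda)}{w-\lambda}-\sum_a\frac{e_a}{(\lambda+a)(w+a)},$$
and \eqref{Emult} follows. \qed

We shall use an interpolation identity. Let $\sigma_1,\dots,\sigma_M$ be distinct points, $\ell_1,\dots,\ell_M$ their Lagrange polynomials, and $q(x)=\prod(x-\sigma_i)$. Then
\begin{equation}\label{herm}
\frac1{x-y}=\sum_{i=1}^M\frac{\ell_i(y)}{x-\sigma_i}+\frac{q(y)}{q(x)(x-y)} .
\end{equation}
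We also use two classical facts \cite{Wa}. The first is the Bernstein--Walsh theorem. If $K$ is a finite union of disjoint closed discs and $U$ is a neighborhood of $K$, then there are $C_0$ and $\vartheta<1$ such that every bounded holomorphic $g$ on $U$ is, for every $j$, within $C_0\vartheta^j\sup_U|g|$ on $K$ of a polynomial of degree at most $j$. The second is Bernstein's growth estimate. A polynomial of degree $j$ bounded by $1$ on a disc or segment is bounded by $(C_1(1+|x|))^j$ at any $x$, where $C_1$ depends only on the disc or segment.

Set
$$r_m=2^{-m},\qquad N_m=\lceil2^{\beta m}\rceil,\qquad \Delta(\rho)=\{x\in\mathbb C:|x-3/2|\leq\rho\},$$
and let $\M=\{m_0,m_0+2,m_0+4,\dots\}$ with $m_0$ large.

\begin{lemma}\label{inner}
There are absolute constants $A\geq1$ and $\beta$ with the following property. Let $f_m(x)=\cos(\pi N_mx)$ for all $m$, or $f_m(x)=e^{\pi N_mx}$ for all $m$, and put $\delta_m=e^{-AN_m}$. For large $m_0$ there is a real $F\in\W(\Omega)$ whose poles stay at positive distance from each disc $r_m\Delta(0.8)$, $m\in\M$, such that $\Phi(s)=s^2F(s,s)$ satisfies
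\begin{equation}\label{shape}
\big|\Phi(r_mx)-\delta_m\big(1+e^{-10N_m}f_m(x)\big)\big|\leq\delta_me^{-11N_m},\qquad x\in\Delta(0.8),\quad m\in\M .
\end{equation}
\end{lemma}

{\bf Proof} {\bf 1) One scale.} Fix a large $m$, drop the index, and put $b=rN^{12}$. This is small because $\beta\leq1/24$. Let
$$K=\Delta(0.8)\cup\{|x|\leq0.6\}\cup\{2.8\leq|x|\leq\infty\}.$$
Define $g=0$ for $|x|<0.62$ and for $|x|>2.7$, and
$$g(x)=\frac{1+e^{-10N}f(x)}{r^2x^2E_b(rx)}\qquad\hbox{for }|x-3/2|<0.85 .$$
By \eqref{Ebound} and $r^{-2}\leq e^N$ we have $|g|\leq e^{CN}$. In the variable $1/(x-5/2)$ the set $K$ is a union of three disjoint closed discs. So there is a polynomial $\Pi$ in this variable, of degree at most $CN$, with $|\Pi-g|\leq e^{-15N}$ on $K$. Since $g(\infty)=0$, we may take it without constant term. As a function of $x$ it is bounded by $e^{CN}$ on the circle $|x-5/2|=1/100$, by the growth estimate, and
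$$\Pi(x)=\frac1{2\pi\ii}\oint_{|y-5/2|=1/100}\frac{\Pi(y)}{x-y}\,dy,\qquad x\in K.$$

Let $M=C_2N$, where $C_2$ is a large absolute integer. By \eqref{dense} and Lemma \ref{fekete} there are $\sigma_1,\dots,\sigma_M\in[2.49,2.51]$ with $|\ell_i|\leq2$ on this segment, such that the $r\sigma_i$ are nodes of height at most $(400M^2/r)^\nu\leq N$. On the circle $|\ell_i|\leq C^M$. For $y$ on the circle and $x\in K$ we have $|q(y)/q(x)|\leq9^{-M}$. Inserting \eqref{herm} in the integral, we obtain numbers $c_i$ with
\begin{equation}\label{onescale}
\sum_i|c_i|\leq e^{CN},\qquad\Big|g(x)-\sum_i\frac{c_i}{x-\sigma_i}\Big|\leq e^{-14N}\quad\hbox{on }K .
\end{equation}
As $K$ and $g$ are symmetric under conjugation, the $c_i$ may be replaced by their real parts. Put
$$G_m(w)=E_b(w)\sum_i\frac{rc_i}{w-r\sigma_i}.$$
Since $b^{-2\nu}\leq r^{-2\nu}\leq N$, \eqref{Emult} gives $\|G_m\|\leq e^{(A-1)N_m}$ with an absolute constant $A\geq1$.

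\medskip
{\bf 2) Sum over the scales.} Fix $\beta\leq1/24$ so small that
\begin{equation}\label{beta}
(A+13)2^{\beta j}\leq A+14+2^{j/12}/4\qquad\hbox{for all integers }j\geq0 .
\end{equation}
This is possible: beyond some $j$ depending only on $A$ the inequality holds with $\beta=1/24$, and only finitely many $j$ remain. The series $F=\sum_{m\in\M}\delta_mG_m$ converges in $\W(\Omega)$. Its poles are negative or lie in the segments $r_m[2.49,2.51]$, as required.

Let $s\in r_l\Delta(0.8)$ with $l\in\M$. Then $s/r_m\in K$ for every $m\in\M$, so \eqref{onescale} applies to each term of $\Phi$. The term $m=l$ gives the main expression in \eqref{shape} with an error at most $\delta_le^{-14N_l}$. The terms $m>l$ contribute at most
$$\sum_{m>l}e^{-(A+14)N_m}\leq\delta_le^{-13N_l}.$$
For $m=l-j<l$ we have $|s/r_m|\leq2.3\cdot2^{-j}$. By \eqref{Ebound} and \eqref{beta} this term is at most
$$\exp\big(1-(A+14+2^{j/12}/4)N_m\big)\leq\exp\big(1-(A+13)(N_l-1)\big)\leq C\delta_le^{-13N_l}.$$
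There are fewer than $l$ such terms, and \eqref{shape} follows. \qed

We now fix
\begin{equation}\label{constants}
\mu=\frac\beta{40},\qquad\nu=\frac{\mu}{5(A+12)},\qquad L_m=\lceil e^{\mu N_m}\rceil .
\end{equation}

\section{The iteration step}

In this section we use four normal frequencies $\Omega_0,\dots,\Omega_3$. Let $\Phi_1,\Phi_2$ be the functions given by Lemma \ref{inner} with $\Omega=\Omega_0$, for the cosine and for the exponential respectively. They are holomorphic near the discs $r_m\Delta(0.8)$ and real at real points. Beyond this only \eqref{shape} is used, so we may continue to enlarge $m_0$. The goal is the following locking property.

\begin{lemma}\label{lock}
There are real series $F_1\in\W(\Omega_1)$, $F_2\in\W(\Omega_2)$, and nodes $\Lambda_m$ of $\Omega_3$ of height at most $e^{L_m^2}$, such that
\begin{equation}\label{locked}
\big|s^2F_1(s,\Phi_1(s))+s^2F_2(s,\Phi_2(s))-\Lambda_m\big|\leq\exp(-e^{L_m^3})
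\end{equation}
whenever $m\in\M$, $s\in[r_m,2r_m]$, and $\Phi_i(s)$ is not a node of $\Omega_i$ for $i=1,2$.
\end{lemma}

Until the proof of this lemma we fix $m\in\M$ and drop the index. On $\Delta(0.8)$ write $\Phi_i(rx)=\delta(1+e^{-10N}u_i(x))$. With $\kappa=\pi N$, \eqref{shape} gives
\begin{equation}\label{u}
|u_1-\cos\kappa x|\leq e^{-N},\qquad|u_2-e^{\kappa x}|\leq e^{-N},\qquad|\Phi_i(rx)/\delta-1|\leq e^{-2N}.
\end{equation}
A point $\sigma\in\Delta(0.6)$ is {\it resonant}, of type $i$ and height $h(\sigma)$, if $\Phi_i(r\sigma)$ is a node of $\Omega_i$ of that height. Each resonant point below is chosen together with its type. Put
$$R_t=\{1-t/N\leq{\rm Re}\,x\leq2+t/N,\ |{\rm Im}\,x|\leq t/N\},\qquad j_*=\lfloor N/20\rfloor .$$
The rectangle $R_{j_*+1}$ lies in the interior of $\Delta(0.6)$.

\begin{lemma}\label{grid}
For $1\leq j\leq j_*$ there is a closed curve $\Gamma_j$ within distance $1/(10N)$ of $\partial R_j$ which winds once around $R_{j-1/2}$. It has four sides of length at least $1/N$, each a graph of slope at most $1$ over a horizontal or vertical segment. Every subarc of length $t\leq1$ of a side contains a resonant point of height at most $(e^{(A+11)N}t^{-2})^\nu$.
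\end{lemma}

{\bf Proof} Write $x=a+\ii b$. By \eqref{u} and Cauchy's estimates, on $\Delta(0.7)$,
$$Y(a,b):=\frac{{\rm Im}\,u_1(x)}b=\int_0^1{\rm Re}\,u_1'(a+\ii\tau b)\,d\tau=-S(b)\sin\kappa a+Y_1(a,b),$$
where $Y_1=O(e^{-N})$ in $C^1$ and $S(b)=\sinh(\kappa b)/b$. Note that $S\geq\kappa$ and $|S'|\leq\kappa S$.

Let $a_0\in N^{-1}\Z\cap[0.9,2.1]$ and $|b|\leq0.1$. On the interval $|a-a_0|\leq1/(4N)$ the function $Y$ changes sign and $|\partial_aY|\geq\kappa S/2$. So it has a unique zero $a(b)$ there. At this zero $S|\sin\kappa a|\leq Ce^{-N}$, whence $|\partial_bY|\leq C\kappa e^{-N}$. It follows that $a(b)-a_0=O(e^{-N})$ in $C^1$. On this nearly vertical graph $u_1$ is real. Moreover $|u_1'|\geq|b|$ on it, because
$${\rm Im}\,u_1'=-\kappa\cos\kappa a\,\sinh\kappa b+O(e^{-N}|b|).$$

Next, $u_2=e^{\kappa\chi}$ with $\chi(x)-x=O(e^{-N})$ in $C^1$. For $b_0\in N^{-1}\Z$ with $|b_0|\leq1/20$, the equation ${\rm Im}\,\chi=b_0$ defines a graph $b(a)$ over $[0.9,2.1]$ with $b(a)-b_0=O(e^{-N})$ in $C^1$. On it $u_2$ is real and $|u_2'|\geq1$.

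Take the four graphs corresponding to the sides of $R_j$. By the intermediate value theorem adjacent ones meet, within $O(e^{-N})$ of the corners. They form a curve $\Gamma_j$ which is uniformly $O(e^{-N})$-close to $\partial R_j$ as a parametrized curve.

A subarc of length $t$ of a vertical side contains an arc of length $t/8$ on which $|b|\geq t/8$. Along this arc $u_1$ is monotone and varies by at least $t^2/64$. On a horizontal subarc $u_2$ varies by at least $t$. In both cases the values of $\Phi_i(rx)$ cover a real interval of length $e^{-(A+11)N}t^2$, and \eqref{dense} applies. \qed

\begin{lemma}[Iteration lemma]\label{step}
Let $1\leq j\leq j_*$ and let $M\geq L$ be an integer. There are finitely many resonant points $\sigma\in\Gamma_j$ of height at most $M^{2/5}$, and linear functionals $a_\sigma$ on the bounded holomorphic functions $g$ in the interior of $R_{j+1/2}$, such that
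$$\sum_\sigma|a_\sigma(g)|\leq CM\sup|g|,\qquad\sup_{R_{j-1/2}}\Big|g(x)-\sum_\sigma\frac{a_\sigma(g)}{x-\sigma}\Big|\leq e^{-M}\sup|g| .$$
\end{lemma}

{\bf Proof} Cut the sides of $\Gamma_j$ into arcs $\gamma$ of length between $1/(40N)$ and $1/(20N)$. Each has diameter at least $1/(60N)$. Apply Lemma \ref{grid} with $t=1/(480NM^2)$ and then Lemma \ref{fekete}. We obtain resonant points $\sigma_1,\dots,\sigma_M\in\gamma$ with $|\ell_i|\leq2$ on $\gamma$. By \eqref{constants} their heights are at most
$$(e^{(A+12)N}M^4)^\nu=e^{\mu N/5}M^{4\nu}\leq M^{2/5}.$$
Put $a_{\sigma_i}(g)=-(2\pi\ii)^{-1}\int_\gamma g(y)\ell_i(y)\,dy$, adding the contributions if a point is used by two arcs. The first estimate holds since $\Gamma_j$ has length at most $C$.

For $x\in R_{j-1/2}$ and $y\in\gamma$ we have $|y-\sigma_i|\leq1/(20N)$, while $|x-y|$ and $|x-\sigma_i|$ are at least $2/(5N)$. Insert \eqref{herm} in Cauchy's formula on $\Gamma_j$, arc by arc. The remainder is at most $CN8^{-M}\sup|g|\leq e^{-M}\sup|g|$. \qed

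Let $\mathcal H$ be the space of bounded holomorphic functions in the interior of $\Delta(0.6)$, with the supremum norm. Given $g_0=g\in\mathcal H$, apply Lemma \ref{step} to $g_i$ for $i=0,\dots,j_*-1$, with $j=j_*-i$ and $M=M_i=L^{2^i}$, and call the remainder $g_{i+1}$. For $i\geq1$ we have $\sup|g_i|\leq\exp(-M_i^{1/2})\|g\|$. The resonant points and functionals of all the steps therefore satisfy
\begin{equation}\label{cost}
\sum_\sigma e^{h(\sigma)}|a_\sigma(g)|\leq C\Big(Le^{L^{2/5}}+\sum_{i\geq1}M_i\exp(M_i^{2/5}-M_i^{1/2})\Big)\|g\|\leq e^L\|g\| .
\end{equation}
Since $3\mu<(\log2)/20$, we have $M_{j_*-1}\geq\exp(2^{j_*-1})\geq e^{L^3}$. Thus
\begin{equation}\label{super}
\Big|g(x)-\sum_\sigma\frac{a_\sigma(g)}{x-\sigma}\Big|\leq\exp(-e^{L^3})\|g\|,\qquad x\in[1,2].
\end{equation}
The finite set of points $\sigma$ does not depend on $g$ and does not meet $[1,2]$.

The next lemma turns each simple fraction into a small divisor series. In it, $E_\delta$ is the function of Lemma \ref{flat} for $\Omega_i$ and $b=\delta$.

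\begin{lemma}\label{lift}
Let $\sigma$ be resonant of type $i$ and $\lambda=\Phi_i(r\sigma)$. There is a polynomial $Q$ with $\sup_{|s|\leq4}|Q|\leq e^{CmL}$ such that, for
$$F_\sigma(s,w)=\frac{E_\delta(w)Q(s)}{w-\lambda}$$
and $s=rx$, the difference $s^2F_\sigma(s,\Phi_i(s))-1/(x-\sigma)$ extends to an element of $\mathcal H$ of norm at most $e^{-2L}$.
\end{lemma}

{\bf Proof} The function $v(x)=\Phi_i(rx)-\lambda$ is bounded by $1$ on $\Delta(0.8)$. By \eqref{u}, $|u_i(1)-u_i(1+1/N)|\geq1$, so $|v|\geq e^{-CN}$ at one of these two points. Write $v=qU$ as in Lemma \ref{factor}; then $q(\sigma)=0$. Put
$$V(x)=\frac{U(x)}{r^2x^2E_\delta(\Phi_i(rx))},\qquad W(x)=\frac{V(x)-V(\sigma)}{x-\sigma}.$$
By \eqref{Ebound} and \eqref{u}, $|V|$ and $|W|$ are at most $e^{CN}$ on $\Delta(0.8)$, and $|V|\geq e^{-CN}$ on $\Delta(0.6)$. Some Taylor polynomial $W_*$ of $W$ at $3/2$, of degree at most $CL$, satisfies $|W_*-W|\leq e^{-3L}$ on $\Delta(0.6)$. Define
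$$Q(rx)=\frac{q(x)}{x-\sigma}\big(V(\sigma)+(x-\sigma)W_*(x)\big).$$
Then
$$s^2F_\sigma(s,\Phi_i(s))=\frac{V(\sigma)+(x-\sigma)W_*}{(x-\sigma)V}=\frac1{x-\sigma}+\frac{W_*-W}V,$$
and the last term is at most $e^{CN-3L}\leq e^{-2L}$ on $\Delta(0.6)$. The polynomial $Q(rx)$ has degree at most $CL$ and is bounded by $e^{CN}$ on $\Delta(0.6)$. Hence it is at most $e^{CN}(C/r)^{CL}\leq e^{CmL}$ for $|x|\leq4/r$. \qed

{\bf Proof of Lemma \ref{lock}} We restore the index $m$. With the points and functionals of \eqref{cost}--\eqref{super}, define
$$T_{m,i}\,g=\sum_{\sigma\ {\rm of\ type}\ i}a_\sigma(g)F_\sigma,\qquad g\in\mathcal H,\quad i=1,2 .$$
We have $\delta_m^{-2\nu}\leq L_m$ by \eqref{constants}. So \eqref{Emult}, \eqref{cost} and Lemma \ref{lift} give
\begin{equation}\label{Tnorm}
\|T_{m,i}\,g\|\leq e^{CmL_m}\|g\|\leq e^{L_m^2/2}\|g\|
\end{equation}
in $\W(\Omega_i)$. The effect of scale $m$ on scale $l\in\M$ is
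$$(S_{lm}g)(x)=s^2\sum_{i=1}^2(T_{m,i}\,g)(s,\Phi_i(s)),\qquad s=r_lx .$$
For $l=m$, Lemma \ref{lift} and \eqref{cost} show that
\begin{equation}\label{diag}
S_{ll}g=\sum_\sigma\frac{a_\sigma(g)}{x-\sigma}+D_lg,\qquad D_l:\mathcal H\to\mathcal H,\quad\|D_l\|\leq e^{-L_l}.
\end{equation}

Let $l\neq m$. For large $l$ we have $N_l-N_{l-2}\geq\beta N_l$, so $\delta_l/\delta_m\notin[1/4,4]$. By \eqref{u}, $\Phi_i(r_lx)$ is then at distance at least $\delta_m/2$ from the positive poles of scale $m$. The formula for $F_\sigma$ gives $S_{lm}g\in\mathcal H$ and
$$\|S_{lm}g\|\leq e^{L_m^2/2}\|g\|\,\max_i\sup_{\Delta(0.6)}|E_{\delta_m}(\Phi_i(r_lx))| .$$
The last factor is always at most $1$. If $m<l$, then $\delta_m/|\Phi_i(r_lx)|\geq e^{\beta N_l}/2$. Since $3\mu<\beta/12$, \eqref{Ebound} bounds the factor by $e^{-L_l^3}$ in that case.

Consider the Banach space of sequences ${\bf g}=(g_m)_{m\in\M}$ in $\mathcal H$ with the norm $\sup_me^{L_m^2}\|g_m\|$, and the operator
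$$(\mathcal K{\bf g})_l=D_lg_l+\sum_{m\neq l}S_{lm}g_m .$$
As $L_m\geq2L_l$ for $m>l$, for large $m_0$ we have
$$\|\mathcal K\|\leq\sup_l\Big(e^{-L_l}+e^{L_l^2-L_l^3}\sum_{m<l}e^{-L_m^2/2}+\sum_{m>l}e^{-L_m^2/4}\Big)\leq\frac12 .$$
By \eqref{dense} choose a node $\Lambda_m\in[0,e^{-L_m^2}]$ of $\Omega_3$ of height at most $e^{L_m^2}$. The sequence of constant functions $(\Lambda_m)$ has norm at most $1$. So the equation ${\bf g}+\mathcal K{\bf g}=(\Lambda_m)$ has a solution of norm at most $2$. By \eqref{Tnorm} the series $F_i=\sum_mT_{m,i}\,g_m$ converges in $\W(\Omega_i)$.

Let $s=r_lx$ with $x\in[1,2]$ be as in the statement. The positive poles of all the terms accumulate only at $0$. Hence $\Phi_i(s)>0$ is at positive distance from all their poles, and we may evaluate term by term. By \eqref{diag},
$$s^2\sum_{i=1}^2F_i(s,\Phi_i(s))=\sum_\sigma\frac{a_\sigma(g_l)}{x-\sigma}+(\mathcal K{\bf g})_l(x)=\Lambda_l+\sum_\sigma\frac{a_\sigma(g_l)}{x-\sigma}-g_l(x).$$
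Since $\|g_l\|\leq1$, \eqref{super} gives \eqref{locked}. Finally we make $F_1,F_2$ real as in Section 3. This preserves \eqref{locked}, because $s$, $\Phi_i(s)$ and $\Lambda_l$ are real. \qed

\section{Proof of Theorem 1}

{\bf 1) The Hamiltonian}

Apply Sections 3 and 4 to $(\Omega_0,\Omega_1,\Omega_2,\Omega_3)$ and $\M=\{m_0,m_0+2,\dots\}$. Denote by $F_{10},F_{20}$ the series that define $\Phi_1,\Phi_2$, and by $F_{31},F_{32}$ those of Lemma \ref{lock}. Apply them again to $(\Omega_0,\Omega_4,\Omega_5,\Omega_6)$ and $\M+1$, obtaining $F_{40},F_{50}$ and $F_{64},F_{65}$. Set $F_{lj}=0$ for the other pairs with $1\leq l\leq6$, $0\leq j\leq6$. Thus
$$F_{lj}(s,w)=\sum_k\frac{c_{ljk}(s)}{w-\lambda_{jk}}\in\W(\Omega_j),\qquad\lambda_{jk}=\langle k,\alpha\rangle-\Omega_j .$$

Split the angles and their conjugate actions as
$$\varphi=(\theta,\theta',\xi,\eta,\varphi''),\qquad y=(Y,Y',I,J,y''),$$
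where $\theta,\theta'\in\T^d$, and $\xi,\eta\in\T^7$ have components numbered $0,\dots,6$. Define $B$ by
$$\tfrac12\langle By,y\rangle=\langle Y,Y'\rangle+\langle I,J\rangle+\tfrac12\langle y'',y''\rangle .$$
Let $c_*=2+4\sum_{l,j}\|F_{lj}\|$ and
$$g_{jk}(I_0,J)=\Big(c_*e^{-|k|}+\sum_{l=1}^6J_l\,c_{ljk}(I_0^2)\Big)^{1/2},\qquad g_j=\sum_kg_{jk}e^{\ii\langle k,\theta\rangle}.$$
For complex $|I_0|<2$, $|J_l|<2$, the sum over $l$ has modulus at most $c_*e^{-|k|}/2$. So $g_{jk}$ is holomorphic there and is $O(e^{-|k|/2})$. For real arguments $g_{jk}\geq e^{-|k|/2}$. Consequently
$$P=-J_0+I_0|z_0|^2+\sum_{j=1}^6I_0I_j|z_j|^2+\sum_{j=0}^6(g_j\bar z_j+\bar g_jz_j)$$
is real analytic near $\mathcal D$.

\bigskip
{\bf 2) The actions of an $\omega$-orbit}

Let $0<s=\varepsilon^2\leq r_{m_0}$ and suppose that there is an $\omega$-orbit. The Hamiltonian does not depend on $\theta',\xi,\eta$, so $Y',I,J$ are constant. Denote by $\omega_l^\eta$ the component of $\omega$ belonging to $\eta_l$. The equations
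$$\dot\theta=\alpha+Y',\qquad\dot\eta_0=\omega_0^\eta+I_0-\varepsilon$$
force $Y'=0$ and $I_0=\varepsilon$. Hence $\theta(t)=\theta(0)+\alpha t$ and
\begin{equation}\label{osc}
\dot z_j=\ii(\Omega_j+w_j)z_j+\ii\varepsilon g_j,\qquad w_0=s,\quad w_j=sI_j\quad(1\leq j\leq6).
\end{equation}
Therefore
$$\frac d{dt}\big(z_je^{-\ii\langle k,\theta\rangle}\big)=\ii(w_j-\lambda_{jk})z_je^{-\ii\langle k,\theta\rangle}+\ii\varepsilon g_je^{-\ii\langle k,\theta\rangle}.$$
Average over $[0,T]$ and let $T\to\infty$. The left side tends to $0$, because $z_j$ is bounded. The last term tends to $\ii\varepsilon g_{jk}\neq0$, because $\alpha$ is rationally independent. So $w_j$ is not a node of $\Omega_j$, and
\begin{equation}\label{mean}
\hat z_{jk}:=\lim_{T\to\infty}\frac1T\int_0^Tz_je^{-\ii\langle k,\theta\rangle}dt=-\frac{\varepsilon g_{jk}}{w_j-\lambda_{jk}},\qquad|\hat z_{jk}|\leq1 .
\end{equation}
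For $1\leq l\leq6$ we have
$$\dot\eta_l=\omega^\eta_l+I_l+2\varepsilon\sum_{j,k}\partial_{J_l}g_{jk}\,{\rm Re}\big(z_je^{-\ii\langle k,\theta\rangle}\big).$$
The series converges uniformly in $t$, so it can be averaged term by term. The mean of $\dot\eta_l$ is $\omega_l^\eta$, and $2g_{jk}\partial_{J_l}g_{jk}=c_{ljk}(s)$. Thus \eqref{mean} gives
\begin{equation}\label{chain}
w_l=sI_l=s^2\sum_jF_{lj}(s,w_j),\qquad1\leq l\leq6 .
\end{equation}

\bigskip
{\bf 3) The contradiction}

Choose $m\geq m_0$ with $s\in[r_m,2r_m]$, and suppose first that $m\in\M$. By \eqref{chain}, $w_1=\Phi_1(s)$ and $w_2=\Phi_2(s)$. We have seen that these are not nodes. So \eqref{chain} and Lemma \ref{lock} give
$$|w_3-\Lambda_m|\leq\exp(-e^{L_m^3}).$$
Write $\Lambda_m=\lambda_{3k}$ with $|k|\leq e^{L_m^2}$. Then
$$|\hat z_{3k}|\geq2^{-m/2}\exp\big(e^{L_m^3}-\tfrac12e^{L_m^2}\big)>1,$$
which contradicts \eqref{mean}. If $m\in\M+1$, the same argument applies to $w_4,w_5,w_6$. This proves Theorem \ref{th1} with $\varepsilon_0=2^{-m_0/2}$. \qed

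\section{Proof of Theorem 2}

Keep the series $F_{lj}$. Split $\varphi=(\theta,\eta,\varphi'')$ and $y=(Y,I,y'')$ with $\theta\in\T^d$, $\eta\in\T^7$, and put
$$g(\theta)=\sum_ke^{-|k|/2}e^{\ii\langle k,\theta\rangle},\qquad h_{lj}(\theta,I_0)=\sum_ke^{|k|/2}c_{ljk}(I_0^2)e^{\ii\langle k,\theta\rangle}.$$
Both are analytic for $|{\rm Im}\,\theta_i|<1/2$, $|I_0|<2$. Let the only non-zero components of $f$ and $Z$ be
$$f_{\eta_0}=-1,\qquad f_{\eta_l}=\sum_{j=0}^6{\rm Re}(h_{lj}\bar z_j),\qquad Z_0=\ii(I_0z_0+g),\qquad Z_l=\ii(I_0I_lz_l+g),$$
where $1\leq l\leq6$. The field \eqref{rev} has zero divergence. It is reversible because $g$ and $h_{lj}$ have real Fourier coefficients.

On an $\omega$-orbit the equations for $\theta$ and $\eta_0$ give $Y=0$ and $I_0=\varepsilon$. So \eqref{osc} and \eqref{mean} hold with $g_{jk}=e^{-|k|/2}$. The mean of $\varepsilon f_{\eta_l}$ is then $-s\sum_jF_{lj}(s,w_j)$, and the equation for $\eta_l$ gives \eqref{chain}. Part 3) of Section 5 now applies word for word. \qed

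\section*{Appendix}

The first lemma is the usual selection of Fekete points from a norming mesh; for such meshes see \cite{CL}.

\begin{lemma}\label{fekete}
Let $\gamma\subset\mathbb C$ be a compact rectifiable arc of diameter $D>0$, and let $M\geq1$. Let $S\subset\gamma$ be a finite set such that every point of $\gamma$ is joined to $S$ by a subarc of length at most $D/(8M^2)$. Then $S$ contains $M$ distinct points whose Lagrange polynomials satisfy $|\ell_i|\leq2$ on $\gamma$.
\end{lemma}

{\bf Proof} Markov's inequality for continua, in the form proved by Eremenko \cite{Er}, gives $D\max_\gamma|q'|\leq4M^2\max_\gamma|q|$ for polynomials $q$ of degree at most $M$. Integrating along subarcs, we get $\max_\gamma|q|\leq2\max_S|q|$. In particular $S$ has at least $M$ points. Choose $M$ of them that maximize the modulus of the Vandermonde determinant. Then $|\ell_i|\leq1$ on $S$, and so $|\ell_i|\leq2$ on $\gamma$. \qed

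\begin{lemma}\label{factor}
Let $v$ be holomorphic near $\Delta(0.8)$ with $|v|\leq1$ on $\Delta(0.8)$. Suppose that $|v(x_*)|\geq e^{-X}$ for some $x_*\in\Delta(0.6)$ and $X\geq1$. Write $v=qU$, where $q$ is the monic polynomial formed by the zeros of $v$ in $\Delta(0.7)$. Then $\deg q\leq CX$, both $|q|$ and $|U|$ are at most $e^{CX}$ on $\Delta(0.8)$, and $|U|\geq e^{-CX}$ on $\Delta(0.6)$.
\end{lemma}

{\bf Proof} A Blaschke factor of $\Delta(0.8)$ with its zero in $\Delta(0.7)$ has modulus at most $\vartheta$ at $x_*$, with an absolute $\vartheta<1$. So $j=\deg q$ satisfies $e^{-X}\leq\vartheta^j$. On the boundary of $\Delta(0.8)$ we have $10^{-j}\leq|q|\leq2^j$. The maximum principle gives $|q|\leq2^j$ and $|U|\leq10^j$ in the disc, and hence $|U(x_*)|\geq2^{-j}e^{-X}$. It remains to apply Harnack's inequality to the non-negative harmonic function $j\log10-\log|U|$ on $\Delta(0.7)$. \qed

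\begin{lemma}\label{arith}
If $\nu(d-1)>1$, then almost every $\alpha\in\R^d$ satisfies (H).
\end{lemma}

{\bf Proof} Choose $1/(d-1)<\nu_1<\nu_2<\nu$ and $\tau>1$ with $\tau\nu_1<\nu_2$. Put $a=(\alpha_1,\dots,\alpha_{d-1})/\alpha_d$. Almost every $\alpha$ is rationally independent and, by the Borel--Cantelli lemma, satisfies
$$\max_i{\rm dist}(qa_i,\Z)\geq cq^{-\nu_1}\qquad\hbox{for all integers }q\geq1,$$
with some $c>0$. Let $K=\lceil h^{-\nu_2}\rceil$, and let $k'$ be a sum of $j$ independent vectors uniformly distributed in $\{0,\dots,K-1\}^{d-1}$. The $q$-th Fourier coefficient of the law of $\langle k',a\rangle$ modulo $1$ has modulus at most $(2cKq^{-\nu_1})^{-j}$. For a fixed large $j$ and small $h$, this is at most $h^2$ when $1\leq q\leq h^{-\tau}$. By the Erd\H os--Tur\'an inequality \cite{KN}, the discrepancy of this law is $O(h^\tau+h^2\log(1/h))=o(h)$.

Hence every arc of length $h/|\alpha_d|$ contains some $\langle k',a\rangle$ modulo $1$ with $|k'|\leq jdK$. Given an interval of length $h$ in $[-R,R]$, we can therefore choose $k'$ and an integer $k_d=O(K+R)$ such that $\langle(k',k_d),\alpha\rangle$ lies in it. For small $h$ the vector $(k',k_d)$ has norm at most $h^{-\nu}$. \qed

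\end{document}
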